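\documentclass[aps,prl,twocolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{tikz}

\begin{document}

\title{Lifshitz tails and the finite temperature phase diagram of disordered bosons in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the phase diagram of weakly interacting two-dimensional bosons in a short-range random potential is governed by the Lifshitz tail. When the spectrum is cut at an evaporation barrier, transport at any fixed temperature is blocked for a time that grows at least as $\exp({\rm const}/\sqrt g)$ with decreasing coupling $g$. The bound holds out of equilibrium and in the thermodynamic limit, and it does not assume many-body localization. We also find the Berezinskii-Kosterlitz-Thouless line at strong disorder, where it lies parametrically above the Bogoliubov estimate. The frozen and superfluid regions touch at $T=0$.
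\end{abstract}
\maketitle

The competition between Anderson localization \cite{Anderson} and superfluidity has been studied for several decades \cite{Fisher}. It gained a new side with the prediction that interacting particles can remain insulating at a finite temperature, up to a many-body localization-delocalization transition (MBLDT) \cite{MBL}, and with experiments on cold atoms \cite{Choi}. In two dimensions (2D) bosons also have a Berezinskii-Kosterlitz-Thouless (BKT) transition \cite{BKT}. A phase diagram containing both transitions was proposed by Bertoli, Michal, Altshuler, and Shlyapnikov \cite{Bertoli}. They concluded that the insulator exists at every temperature if the energy distribution is truncated by the trap barrier. At $T=0$ they placed its boundary at the disorder strength $\epsilon_\ast=0.54ng$, where $n$ is the density and $g$ the coupling constant. This was later revised to $0.87ng$ \cite{Bertoli2}.

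These conclusions rest on a count of lowest-order resonances. The role of very energetic particles in such a count is disputed \cite{Nandkishore,Gornyi,Bertoli2}. The count also misses avalanches started by rare thermal inclusions, which are expected to destroy localization in 2D \cite{avalanche}. Transport bounds that control all orders of the interaction are known for chains \cite{chains}, but we are not aware of one for this gas. In addition, Refs.~\cite{Bertoli,Bertoli2} discard the Lifshitz tail of the density of states. Yet at weak coupling the ground state consists of small condensates, or lakes, that occupy this tail \cite{lakes,Falco}.

In this Letter we keep the tail and obtain the diagram of Fig.~\ref{fig}. Our main result is a lower bound on the time $\tau$ during which the truncated gas transports no particles. For a barrier at the height $\eta T$ above the chemical potential, fixed $n,T,\epsilon_\ast$, and $g\to0$ we find
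\begin{equation}\label{main}
\ln\frac{\epsilon_\ast\tau}{\hbar}\simeq 2.12\sqrt{\frac{\epsilon_\ast}{ng}}\,
\exp\left(-0.93\frac{\eta T}{\epsilon_\ast}\right).
\end{equation}
No resonance criterion is involved. The gas stays frozen in this sense up to a temperature $T_F$, which to leading logarithmic order exceeds the MBLDT temperature of Ref.~\cite{Bertoli}. Our second result is the finite temperature BKT line beyond the weak disorder regime. It shows that part of the region previously assigned to the insulator is superfluid.

The lake picture and the exponential dependence of the tunneling amplitude on $\sqrt{\epsilon_\ast/ng}$ are due to Falco, Nattermann, and Pokrovsky \cite{Falco}. We also use the percolation method of hopping transport \cite{hopping}, which was applied to dilute magnets in Ref.~\cite{Korenblit} and to superconducting droplets by Ioffe and Larkin \cite{Ioffe}. What we add is the bound on the many-body dynamics and the two finite temperature lines with their coefficients.

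We start from the Hamiltonian
\begin{equation}\label{H}
\hat H=\int d^2r\left[\hat\Psi^\dagger\left(-\frac{\hbar^2\nabla^2}{2m}+U\right)\hat\Psi
+\frac g2\hat\Psi^\dagger\hat\Psi^\dagger\hat\Psi\hat\Psi\right],
\end{equation}
normalized so that the clean condensate has the chemical potential $ng$. The potential $U({\bf r})$ is Gaussian. Its correlation length $\sigma$ is the shortest length of the problem, so that
\begin{equation}
\overline{U({\bf r})U({\bf r}')}=\frac{\pi\hbar^2\epsilon_\ast}{m}\,\delta({\bf r}-{\bf r}').
\end{equation}
This $\epsilon_\ast$ coincides with that of Ref.~\cite{Bertoli}. With the degeneracy temperature $T_d=2\pi\hbar^2n/m$, our small parameters are also the same:
\begin{equation}
\tilde g\equiv\frac{mg}{\hbar^2}=\frac{2\pi ng}{T_d}\ll1,\qquad \epsilon_\ast\ll T_d.
\end{equation}

A state with energy $\epsilon\ll-\epsilon_\ast$ is bound to a rare well. It has the size $\zeta=\hbar/\sqrt{2m|\epsilon|}$ and the shape of the Townes soliton, whose norm is $M=11.70$. The density of wells with a level below $\epsilon$ obeys \cite{tails,prefactor,math}
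\begin{equation}\label{tail}
\nu(\epsilon)\zeta^2\propto S^pe^{-S},\quad S=\frac{|\epsilon|}{\epsilon_0},\quad
\epsilon_0=\frac{2\pi\epsilon_\ast}{M}=0.537\epsilon_\ast.
\end{equation}
We will not need the constant $p$. The wells are rare and independent, so their positions form a Poisson process. All our results are asymptotic in $S\gg1$, and the sign $\simeq$ means equality to leading order in this limit. Details of the derivations are collected in the Supplemental Material.

Adding a boson to a well raises its level by the charging energy $E_c=2g/M\zeta^2$. A well whose level $\epsilon$ lies below the chemical potential $\mu$ therefore holds a lake of $(\mu-\epsilon)/E_c$ particles. The mean value of $\mu-\epsilon$ is $\epsilon_0$, and the lakes carry the density $n_L=\nu(\mu)\epsilon_0/E_c$. The soliton norm cancels in this ratio:
\begin{equation}\label{eos}
\pi\nu(\mu)\zeta^2(\mu)\simeq\frac{n_Lg}{\epsilon_\ast}.
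\end{equation}
Thus for $n_Lg\ll\epsilon_\ast$ the chemical potential is $\mu\simeq-\epsilon_0\ln(\epsilon_\ast/n_Lg)$. It lies deep in the tail, whereas in Refs.~\cite{Bertoli,Bertoli2} it stays near the band edge.

This changes the effect of the trap barrier $\epsilon_b$. The evaporation rate is controlled by $(\epsilon_b-\mu)/T$, and in practice cooling keeps this ratio at $\eta\approx5$--$8$ \cite{evaporation}. Hence
\begin{equation}\label{barrier}
\epsilon_b=\mu+\eta T.
\end{equation}
References \cite{Bertoli,Bertoli2} use the same relation with their own ground state value of $\mu$, and they cut all sums over states at $\epsilon_b$. Accordingly, we define the truncated gas by Eq.~\eqref{H} with
\begin{equation}\label{trunc}
\hat\Psi({\bf r})=\sum_{\epsilon_\alpha<\epsilon_b}\phi_\alpha({\bf r})\hat a_\alpha,
\end{equation}
where $\phi_\alpha$ are the exact single-particle eigenstates. The loss of atoms itself is not described by this model.

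As long as $\eta T$ is sufficiently below $|\mu|$, the barrier is also in the tail. Then $n_L\simeq n$, and all retained states are far from one another. Randomly placed points of density $\nu$ percolate when they are linked up to the distance given by $\pi\nu r^2=B$, with $B=4.512$ \cite{Mertens}. Let $R$ be this distance for the retained states, and let $\Lambda=R/\zeta(\epsilon_b)$. Equations \eqref{tail}, \eqref{eos}, and \eqref{barrier} give
\begin{equation}\label{Lambda}
\Lambda^2\simeq\frac{B\epsilon_\ast}{ng}\exp\left\{-[1+o(1)]\frac{\eta T}{\epsilon_0}\right\}.
\end{equation}

Links slightly shorter than $R$ divide the states into finite clusters $\mathcal C$. The one-body part of $\hat H$ conserves the particle number $\hat N_{\mathcal C}$ of each cluster exactly. An interaction term that changes it contains the overlap of two states from different clusters, which is at most $e^{-[1-o(1)]\Lambda}$. Large occupation numbers could compensate for this factor. However, energy conservation keeps their mean square below $\tilde g^{-2}$ at all times, up to a factor $e^{o(\Lambda)}$.

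This leads to the following statement. Take any initial state of the truncated gas with $\langle\hat H\rangle\le0$. Let $p_{\mathcal C}(t)$ be the probability that $\hat N_{\mathcal C}$ lies in a prescribed set of values. Leave out a fraction of clusters that is exponentially small in $\Lambda$. Then, on average over the other clusters and independently of the system size,
\begin{equation}\label{bound}
|p_{\mathcal C}(t)-p_{\mathcal C}(0)|\le\frac t\tau,\qquad
\tau=\frac{\hbar\tilde g}{\epsilon_\ast}\,e^{[1-o(1)]\Lambda}.
\end{equation}
In particular, if the numbers $N_{\mathcal C}$ are known initially, then for $t\ll\tau$ a typical cluster neither gains nor loses a single particle. The condition on the energy is met by the thermal state and by density patterns obtained from it by emptying parts of the sample. Equations \eqref{Lambda} and \eqref{bound} yield Eq.~\eqref{main}.

We call the gas frozen when $\tau$ exceeds $\hbar/E_c$, the longest intrinsic time of a lake. This requires $\Lambda>2\ln(T_d/ng)$, that is $T<T_F$ with
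\begin{align}
\eta T_F&\simeq0.537\,\epsilon_\ast\ln\frac{\epsilon_\ast}{\epsilon_c},\label{TF}\\
\epsilon_c&=\frac4B\,ng\ln^2\frac{T_d}{ng}=0.886\,ng\ln^2\frac{T_d}{ng}.\label{ec}
\end{align}
Below $T_F$ the time $\tau$ grows as a double exponential of $T_F-T$. For $\epsilon_\ast\gg\epsilon_c$ the choice of the threshold therefore matters little: replacing $\hbar/E_c$ by another power of $1/\tilde g$ shifts $T_F$ only by $O(\epsilon_0/\eta)$.

The high temperature MBLDT line of Ref.~\cite{Bertoli} is $\eta T\simeq(\epsilon_\ast/2)\ln(T_d/ng)$. For $g\to0$ at fixed $n$, $\epsilon_\ast$, and $\eta$, the ratio of $T_F$ to this temperature tends to $4\pi/M=1.07$. In this limit the bound \eqref{bound} gives a lifetime longer than any power of $1/g$ over the whole temperature range for which the insulator was predicted.

Equation \eqref{bound} allows the dynamics inside the clusters to be fully chaotic. Higher-order resonances and avalanches therefore cannot invalidate it. We stress that it is a lower bound on the lifetime and does not establish localization for infinite time. It also requires the barrier to lie in the tail, so it does not conflict with the activated transport predicted for the untruncated gas \cite{Gornyi}.

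The prediction can be tested by emptying half of the sample and following the edge of the cloud, as was done on a lattice \cite{Choi}. A barrier below the band edge calls for energy-selective transfer of atoms to an internal state that does not feel the disorder. State-dependent random potentials have been realized \cite{Volchkov}. One should keep in mind that $S$ grows only logarithmically. For $\tilde g=10^{-2}$, Eq.~\eqref{ec} gives $\epsilon_c\approx37ng$ and $S\approx4$, so the coefficients can then serve only as a rough guide.

We turn to the BKT transition, for which we use the Hamiltonian \eqref{H} without truncation. The appropriate measure of disorder is
\begin{equation}\label{w}
w=\frac{\pi\epsilon_\ast}{\tilde gT}=\frac{\epsilon_\ast T_d}{2ngT}.
\end{equation}
In this notation the Bogoliubov result of Ref.~\cite{Bertoli} reads
\begin{equation}\label{bog}
\frac{T_d}{T}-\ln\frac{e^4T}{ng}=w.
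\end{equation}
Since $T_d/T$ is at least logarithmically large on the BKT line, $w$ can be large even for $\epsilon_\ast\ll ng$.

For $w\gg1$ the gas near the transition consists of lakes and an almost ideal thermal cloud. The cloud has the density $n(T/T_d)\ln(1+T/\epsilon_\ast)$, and the lakes hold the rest. Two lakes at a distance $r$ are coupled by the Josephson energy
\begin{equation}\label{J}
J(r)=wT\,e^{-[1+o(1)]r/\zeta(\mu)}.
\end{equation}
For $T\gg E_c$ their phases are classical. Bonds shorter than $\zeta\ln w$ are then locked, and longer bonds are ineffective. The transition occurs when the locked bonds percolate, $\pi\nu\zeta^2\ln^2w=B$. Equation \eqref{eos} turns this condition into $n_Lg=B\epsilon_\ast/\ln^2w$, so that Eq.~\eqref{bog} is replaced by
\begin{equation}\label{BKTline}
\frac{T_d}{T}-\ln\left(1+\frac{T}{\epsilon_\ast}\right)\simeq\frac{2Bw}{\ln^2w},\qquad w\gg1.
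\end{equation}
The critical phase space density thus grows more slowly than linearly with the disorder. When the thermal cloud is negligible, Eq.~\eqref{BKTline} reduces to
\begin{equation}\label{BKTlow}
\epsilon_\ast^{BKT}(T)\simeq0.222\,ng\ln^2\frac{T_d}{T}.
\end{equation}
This includes the temperatures $T\lesssim ng$, where Ref.~\cite{Bertoli} could only sketch the line. The region $ng\ll\epsilon_\ast<\epsilon_\ast^{BKT}(T)$ is superfluid, although at low $T$ it lies inside the insulator of Refs.~\cite{Bertoli,Bertoli2}.

\begin{figure}[t]
\centering
\begin{tikzpicture}
\draw[->] (0,0)--(0,4) node[above]{$\epsilon_\ast$};
\draw[->] (0,0)--(6,0) node[right]{$T$};
\draw[thick] (0,2.3) to[out=-70,in=165] (2,1.0) to[out=-15,in=140] (5.3,0);
\draw[thick,dashed] (0,2.3) to[out=32,in=200] (3.6,3.9);
\draw[dotted,thick] (0,0.3)--(1.0,0.3);
\node[left] at (0,0.3) {$0.54ng$};
\fill[red] (0,2.3) circle (2pt);
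\node[left] at (0,2.3) {$\epsilon_c$};
\node at (0.9,3.55) {frozen};
\node at (2.1,0.45) {superfluid};
\node at (3.8,2.1) {normal};
\end{tikzpicture}
\caption{Schematic phase diagram for $\tilde g\to0$. The solid curve is the BKT line, given by Eq.~\eqref{BKTline} for $w\gg1$. Above the dashed curve, Eq.~\eqref{TF}, the truncated gas is frozen. The red point is Eq.~\eqref{ec}. The dotted mark shows the $T=0$ threshold of Ref.~\cite{Bertoli}.}
\label{fig}
\end{figure}

The growth in Eq.~\eqref{BKTlow} stops at $T\sim E_c$, which is $(ng)^2/T_d$ up to logarithms. Below this temperature the Josephson energy has to be compared with $E_c$ instead of $T$, as in granular superconductors \cite{Efetov}. The ground state is superfluid if the bonds with $J\gg E_c$ percolate, and it is a Bose glass if the bonds with $J\gtrsim E_c$ do not. The change occurs at $\epsilon_\ast\simeq\epsilon_c$, where $T_F$ vanishes. A normal fluid at $T=0$ is therefore confined to a window of vanishing relative width. This supports the tricritical point of Ref.~\cite{Bertoli} without adjustable constants, but moves it to a much stronger disorder.

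The logarithm in $\epsilon_c$ originates from the large number of particles in a lake, and mean-field estimates \cite{Falco} do not contain it. We note that a Bogoliubov calculation for finite samples found phonon-like spectra up to $\epsilon_\ast\approx14ng$ in our notation \cite{Saliba}, already far above $0.54ng$.

Two limitations remain. Our many-body inequalities are exact, but the single-particle input and the reduction to a Josephson array are asymptotic derivations and not mathematical theorems. Also, between the two lines of Fig.~\ref{fig} the gas is not superfluid, but we do not determine its conductivity. Slow transport may extend well above $T_F$.

\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\subsection*{Supplemental Material: Lifshitz tails and the finite temperature phase diagram of disordered bosons in two dimensions}

We write $\zeta_b$, $\nu_b$, and $S_b$ for the values of $\zeta$, $\nu$, and $S$ at the barrier. The number $\delta>0$ is small and fixed, and it is sent to zero after the limit $S\to\infty$. Positive constants $c$ may depend on $\delta$.

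\subsubsection*{Deep single particle states in 2D}

We recall the optimal fluctuation result \cite{tails}. A potential has the probability $\exp(-\int U^2d^2r/2\kappa)$, where $\kappa=\pi\hbar^2\epsilon_\ast/m$. Maximizing it at a fixed level $\epsilon$ gives $U\propto-\phi^2$, and the Schr\"odinger equation is solved by
\begin{equation}
U=-|\epsilon|\,Q^2(r/\zeta),\qquad \phi=\frac{Q(r/\zeta)}{\zeta\sqrt M},\qquad -\nabla^2Q+Q=Q^3,
\end{equation}
with $M=\int Q^2=11.70$. The functional $\int[(\nabla Q)^2+Q^2-Q^4/2]$ is stationary under dilations, and in 2D its first term is scale invariant. Hence $\int Q^4=2M$, and
\begin{equation}
\frac1{2\kappa}\int U^2d^2r=\frac{M\epsilon^2\zeta^2}{\kappa}=\frac{M|\epsilon|}{2\pi\epsilon_\ast}=S,
\qquad E_c=g\int\phi^4d^2r=\frac{2g}{M\zeta^2}.
\end{equation}
All other states of the well are higher by an energy $\sim|\epsilon|$.

The typical part of the potential changes $\phi$ by a relative amount $\sim S^{-1/2}$. It also shifts the energy by $-(\epsilon_\ast/2)\ln(\hbar^2/m\sigma^2|\epsilon|)$. We absorb the value of this shift at $|\epsilon|=\epsilon_\ast$ into the zero of energy. The remainder changes $\zeta$ by a relative amount $O(\ln S/S)$. Together with the fluctuation determinant it produces the power of $S$ in Eq.~\eqref{tail} \cite{prefactor}. Consequently,
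\begin{equation}\label{slope}
\frac{d\ln(\nu\zeta^2)}{d\epsilon}=\frac{1+O(1/S)}{\epsilon_0}.
\end{equation}
The white noise description requires $\zeta(\mu)\gg\sigma$, so the limit $\sigma\to0$ is taken before $g\to0$.

\subsubsection*{Decay of the wave functions}

Wells above the barrier are much more numerous than the retained ones. We have to check that resonant tunneling through them does not slow down the decay of the wave functions. We use the fractional moment method \cite{AM}.

Treat every well with a level below $-\delta|\epsilon_b|$ as a scatterer. Their density $\nu_\delta$ is still small, $\nu_\delta\zeta_b^2\sim e^{-\delta S_b}$. Without them the spectrum lies above $-\delta|\epsilon_b|$. Conjugating the Hamiltonian with $e^{qx}$ lowers its real part by only $\hbar^2q^2/2m$. Therefore the Green function $G_0$ of this background decays at least as $e^{-qr}$, with $q=(1-\delta)/\zeta_b$, at all energies $\epsilon\le\epsilon_b$.

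The full Green function $G$ is a sum over self-avoiding sequences of scatterers. Each step gives a factor $G_0$, and each well $j$ gives a locator of order $|\epsilon_b|/(\epsilon-\epsilon_j-\Sigma_j)$. Here $\Sigma_j$ depends only on the wells that have not yet been visited. We use $|a+b|^{1/2}\le|a|^{1/2}+|b|^{1/2}$ and average over the levels in the order of the visits. Since the levels are spread over an interval $\sim\epsilon_0$, each locator contributes at most $\sim S_b^{1/2}$.

For every step write $e^{-qr/2}=e^{-(1-\delta)qr/2}e^{-\delta qr/2}$. The first factors combine by the triangle inequality. The second factors are integrated over the positions of the wells. This gives
\begin{equation}\label{frac}
\overline{|G(r)|^{1/2}}\lesssim e^{-(1-\delta)qr/2}\sum_{k\ge0}
\left({\rm const}\,\frac{S_b^{1/2}\nu_\delta}{\delta^2q^2}\right)^k.
\end{equation}
The ratio of this geometric series vanishes for $S_b\to\infty$.

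An eigenfunction centered on a well at ${\bf r}_\alpha$ is proportional, outside the well, to the Green function of the system without that well. Averaging over the level of the central well makes the eigenenergy an independent variable, so Eq.~\eqref{frac} applies to $|\phi_\alpha|^{1/2}$ too. By Markov's inequality, $|\phi_\alpha|$ exceeds $\zeta_b^{-1}e^{-(1-3\delta)r/\zeta_b}$ at the distance $r$ with a probability $\lesssim e^{-\delta r/2\zeta_b}$. Renaming $3\delta$ as $\delta$, we obtain the envelope
\begin{equation}\label{env}
|\phi_\alpha({\bf r})|\le\frac1{\zeta_b}\exp\left[-(1-\delta)\frac{|{\bf r}-{\bf r}_\alpha|-\ell_\alpha}{\zeta_b}\right],
\qquad {\rm Prob}(\ell_\alpha>\ell)\lesssim e^{-c\ell/\zeta_b}.
\end{equation}
The random lengths $\ell_\alpha\ge0$ account for the rare resonant states.

For the Josephson coupling we also need a bound in the opposite direction. At the energy $\mu$, with the lakes removed, all remaining levels lie higher. The Green function then has a definite sign, and each well only increases its modulus. It is thus no smaller than the background propagator, whose decay rate is $1/\zeta(\mu)$ up to the self-energy correction found above. Together with Eq.~\eqref{frac}, taken at $\mu$, this shows that the tunneling amplitude is $|\mu|e^{-[1+o(1)]r/\zeta(\mu)}$ for all but a vanishing fraction of pairs.

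\subsubsection*{Equation of state}

A well with $N$ bosons has the energy $\epsilon N+E_cN(N-1)/2$. The mean-field shift $NE_c\sim\epsilon_0$ is small compared with $|\mu|$, so the deformation of the wave function gives only a correction of relative order $1/S$. The mean occupation is $(\mu-\epsilon)/E_c$ below $\mu$, and it follows the Bose distribution above $\mu$. The crossover has the width $\sqrt{TE_c}\sim\epsilon_0\sqrt{S/w}\ll\epsilon_0$. Using Eq.~\eqref{slope} we find
\begin{equation}
n_L\simeq\int_{-\infty}^\mu\frac{\nu(\mu)}{\epsilon_0}\,e^{(\epsilon-\mu)/\epsilon_0}\,\frac{\mu-\epsilon}{E_c}\,d\epsilon
=\frac{\nu\epsilon_0}{E_c}=\frac{\pi\epsilon_\ast\nu\zeta^2}{g},
\end{equation}
which is Eq.~\eqref{eos}. A typical lake holds $N=\epsilon_0/E_c\sim1/\tilde gS\gg1$ particles.

In the truncated gas the states between $\mu$ and $\epsilon_b$ add a density $\lesssim\nu(\mu)(T/\epsilon_0)\ln(1/\tilde g)+\nu_b$. For $T\le T_F$ the first term is negligible compared with $n_L=\nu(\mu)N$. The second is $\nu_b\sim nS_b\epsilon_\ast/\Lambda^2T_d\ll n$. Hence $n_L\simeq n$. Integrating Eq.~\eqref{slope} from $\mu$ to $\epsilon_b$ in $\Lambda^2=B/\pi\nu_b\zeta_b^2$ gives Eq.~\eqref{Lambda}.

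Without truncation the thermal cloud has the density $-(mT/2\pi\hbar^2)\ln(1-e^{-|\mu|/T})$, up to terms of order $mT/\hbar^2$. Its uniform Hartree shift is absorbed in $\mu$. The other interaction corrections are controlled by $\tilde gT/|\mu|\sim1/wS$. Replacing the logarithm by $-\ln(1+T/\epsilon_\ast)$ causes an error $O(\ln S)$ in $T_d/T$, which is negligible next to $w/\ln^2w$ in Eq.~\eqref{BKTline}.

\subsubsection*{Bound on particle transfer in the truncated gas}

Link the states $\alpha$ and $\beta$ if $|{\bf r}_\alpha-{\bf r}_\beta|<(1-\delta)R+\ell_\alpha+\ell_\beta$. By Eq.~\eqref{env}, the lengths $\ell_\alpha$ are negligible compared with $R$ except for an exponentially small fraction of states. The graph is therefore below the percolation threshold, and the cluster sizes have an exponential tail. For two states in different clusters, at every point ${\bf r}$,
\begin{equation}\label{overlap}
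|\phi_\alpha\phi_\beta|\le\zeta_b^{-2}e^{-(1-\delta)^2\Lambda}.
\end{equation}
The derivation of Eq.~\eqref{bound} uses three exact inequalities. We denote $\hat n_\alpha=\hat a_\alpha^\dagger\hat a_\alpha$ and $\hat n({\bf r})=\hat\Psi^\dagger\hat\Psi$.

The first inequality bounds the rate of transfer. The Hamiltonian is
\begin{equation}
\hat H=\sum_\alpha\epsilon_\alpha\hat n_\alpha+\frac12\sum V_{\alpha\beta\alpha'\beta'}\,
\hat a_\alpha^\dagger\hat a_\beta^\dagger\hat a_{\alpha'}\hat a_{\beta'},\qquad
V_{\alpha\beta\alpha'\beta'}=g\int\phi_\alpha\phi_\beta\phi_{\alpha'}\phi_{\beta'}\,d^2r,
\end{equation}
with real $\phi_\alpha$. Let $\hat\Pi$ project on a set of values of $\hat N_{\mathcal C}$, so that $p_{\mathcal C}=\langle\hat\Pi\rangle$. Only terms with at least one index inside $\mathcal C$ and one outside fail to commute with $\hat\Pi$. We mark sums over them by a prime. Since $\hat\Pi$ commutes with all $\hat n_\alpha$, the Cauchy-Schwarz inequality gives
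\begin{equation}
|\langle\hat a_\alpha^\dagger\hat a_\beta^\dagger\hat a_{\alpha'}\hat a_{\beta'}\hat\Pi\rangle|
\le\langle\hat n_\alpha\hat n_\beta\rangle^{1/2}\langle\hat n_{\alpha'}\hat n_{\beta'}\rangle^{1/2}
\le\frac14\langle\hat n_\alpha^2+\hat n_\beta^2+\hat n_{\alpha'}^2+\hat n_{\beta'}^2\rangle.
\end{equation}
The same holds with $\hat\Pi$ on the left. As $V$ is symmetric in its indices,
\begin{equation}\label{I1}
\hbar\left|\frac{dp_{\mathcal C}}{dt}\right|\le{\sum}'\,|V_{\alpha\beta\alpha'\beta'}|\,\langle\hat n_\alpha^2\rangle.
\end{equation}

The second inequality relates the occupation numbers to the density. Let $I_\alpha=\int|\phi_\alpha|d^2r$. By Cauchy-Schwarz, the one-particle projector $X=|\phi_\alpha\rangle\langle\phi_\alpha|$ is bounded by the multiplication operator $Y=I_\alpha|\phi_\alpha({\bf r})|$. Both are positive, so $X\otimes X\le Y\otimes Y$. Summing over pairs of particles, and then applying Cauchy-Schwarz once more, we get
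\begin{equation}\label{I2}
\hat n_\alpha(\hat n_\alpha-1)\le\left(I_\alpha\int|\phi_\alpha|\,\hat n\,d^2r\right)^2
\le I_\alpha^3\int|\phi_\alpha|\,\hat n^2\,d^2r.
\end{equation}

The third inequality follows from energy conservation. Choose a smooth partition of unity, $\sum_j\chi_j^2=1$, on overlapping squares of size $\sim R$. Let $e_j$ be the lowest single-particle level in square $j$ with Dirichlet walls. The single-particle Hamiltonian satisfies
\begin{equation}
h=\sum_j\chi_jh\chi_j-\frac{\hbar^2}{2m}\sum_j(\nabla\chi_j)^2\ge-v({\bf r}),\qquad
v=\sum_j\max(-e_j,0)\chi_j^2+\frac{\hbar^2}{2m}\sum_j(\nabla\chi_j)^2.
\end{equation}
For the field \eqref{trunc} one has $\hat\Psi^\dagger\hat\Psi^\dagger\hat\Psi\hat\Psi=\hat n^2-P\hat n$, where $P({\bf r})=\sum_\alpha\phi_\alpha^2$. With $u=v+gP/2$ this gives
\begin{equation}\label{I3}
\hat H\ge\int\left(\frac g2\hat n^2-u\hat n\right)d^2r\ge\int\left(\frac g4\hat n^2-\frac{u^2}{g}\right)d^2r.
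\end{equation}
The probability that $e_j<\epsilon<\epsilon_b$ is $\lesssim\nu(\epsilon)R^2\sim e^{(\epsilon-\epsilon_b)/\epsilon_0}$, and $gP$ is smaller than $v$ by a factor of order $\tilde g$. Hence $\overline{u^2}\sim\epsilon_b^2$. In a large sample of area $A$, any state with $\langle\hat H\rangle\le0$ therefore obeys, at all times,
\begin{equation}\label{n2}
\frac1A\int\langle\hat n^2\rangle\,d^2r\lesssim\frac{\epsilon_b^2}{g^2}.
\end{equation}

We now combine these results. Inserting $\hat n_\alpha^2\le1+2\hat n_\alpha(\hat n_\alpha-1)$ and Eq.~\eqref{I2} into Eq.~\eqref{I1} gives
\begin{equation}\label{comb}
\hbar\left|\frac{dp_{\mathcal C}}{dt}\right|\le{\sum}'|V_{\alpha\beta\alpha'\beta'}|+\int F_{\mathcal C}\,\langle\hat n^2\rangle\,d^2r,\qquad
F_{\mathcal C}({\bf r})=2{\sum}'|V_{\alpha\beta\alpha'\beta'}|\,I_\alpha^3|\phi_\alpha({\bf r})|.
\end{equation}
Call a cluster regular if it meets three conditions:
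\begin{enumerate}
\item It contains at most $\delta\Lambda$ states.
\item Every state at a distance $d$ from it has $\ell_\alpha\le\delta(R+d)$.
\item For every $d$, at most $\Lambda^2(1+d/R)^2$ states lie within the distance $d$ from it.
\end{enumerate}
Each condition fails with a probability exponentially small in $\Lambda$.

Every term of the primed sum contains the product \eqref{overlap}. For a regular cluster the other wave functions, the integration area, and the number of nearby terms contribute at most $e^{O(\delta)\Lambda}$. Distant terms decay exponentially on the scale $\zeta_b$. With ${\bf r}_{\mathcal C}$ the position of any state of the cluster, we get
\begin{equation}
{\sum}'|V_{\alpha\beta\alpha'\beta'}|\le\frac{g}{\zeta_b^2}\,e^{-[1-O(\delta)]\Lambda},\qquad
F_{\mathcal C}({\bf r})\le g\,e^{-[1-O(\delta)]\Lambda}\,e^{-|{\bf r}-{\bf r}_{\mathcal C}|/R}.
\end{equation}
Different clusters are at least $(1-\delta)R$ apart, so $\sum_{\mathcal C}e^{-|{\bf r}-{\bf r}_{\mathcal C}|/R}$ is bounded uniformly in ${\bf r}$. The number of regular clusters is of order $A/R^2$. Averaging Eq.~\eqref{comb} over them and using Eq.~\eqref{n2}, we obtain
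\begin{equation}
\frac\hbar\tau\lesssim\left(\frac{g}{\zeta_b^2}+\frac{R^2\epsilon_b^2}{g}\right)e^{-[1-O(\delta)]\Lambda}
=\left(2\tilde g+\frac{\Lambda^2}{2\tilde g}\right)|\epsilon_b|\,e^{-[1-O(\delta)]\Lambda}.
\end{equation}
Since $|\epsilon_b|\sim\epsilon_\ast\ln\Lambda$, integration over time gives Eq.~\eqref{bound}.

\subsubsection*{BKT transition in the array of lakes}

Here $\nu$ and $\zeta$ are taken at the chemical potential. For $w\gg1$ the relative number fluctuations of a lake, $\sim\sqrt{S/w}$, are small. So is the variance of its internal phase, $T/N|\mu|\sim1/w$. The field between the lakes is Gaussian up to corrections $\sim1/wS$. Integrating it out leaves pair couplings:
\begin{equation}\label{array}
\hat H_{\rm eff}=\frac{E_c}2\sum_i(\hat N_i-\bar N_i)^2-\sum_{i<j}J_{ij}\cos(\varphi_i-\varphi_j),\qquad
J_{ij}=2t_{ij}\sqrt{\bar N_i\bar N_j}>0.
\end{equation}
The amplitudes $t_{ij}$ were found above, and $2|\mu|N=\pi\epsilon_\ast/\tilde g=wT$. This gives Eq.~\eqref{J}. For $T\gg E_c$ the relevant bonds have $J\sim T$, and their plasma energy $\sqrt{JE_c}$ is much smaller than $T$. Equation \eqref{array} then describes a classical XY model. We compare $r_T=\zeta\ln w$ with the percolation distance $r_c=\sqrt{B/\pi\nu}$.

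Suppose that $r_T<(1-2\delta)r_c$. For ferromagnetic couplings, the XY correlation function does not exceed that of the Ising model with couplings $J_{ij}/2$ \cite{AS}. The latter does not exceed the probability that the two sites are connected when the bonds are opened independently with probabilities $1-e^{-J_{ij}/T}$ \cite{FK}. The mean number of open bonds longer than $(1-\delta)r_c$ tends to zero per lake as $w\to\infty$. The shorter bonds do not percolate. Hence the phase correlations decay exponentially.

Suppose that $r_T>(1+2\delta)r_c$. Deleting bonds can only reduce XY correlations \cite{Ginibre}, so we keep only those shorter than $(1+\delta)r_c$. They form a supercritical network on which $J/T\ge w^c$, apart from a vanishing fraction of bonds. The correlation length of this network, in units of $r_c$, does not depend on $w$. The coarse-grained stiffness and the vortex core energy therefore exceed $T$ by a power of $w$, and vortices are bound in pairs \cite{BKT}. For supercritical percolation on a lattice, the existence of this low temperature phase has been proved in Ref.~\cite{Dario}.

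The transition thus lies at $r_T\simeq r_c$. Equation \eqref{eos} gives $(r_c/\zeta)^2\simeq B\epsilon_\ast/n_Lg$, so that $2\pi\hbar^2n_L/mT\simeq2Bw/\ln^2w$. Adding the thermal cloud yields Eq.~\eqref{BKTline}. On this line $S\simeq2\ln\ln w$, which justifies the use of the tail asymptotics for $w\to\infty$.

\subsubsection*{Meeting point at $T=0$}

Up to logarithmic factors $J(r)/E_c=\tilde g^{-2}e^{-r/\zeta}$, and the two energies are equal at $r_0=2\zeta\ln(1/\tilde g)$.

If $r_c<(1-\delta)r_0$, there is an infinite network of bonds with $J/E_c\ge\tilde g^{-c}$. The zero-point variance of the phase difference across such a bond, $\sim\sqrt{E_c/J}$, is small. Phase slips have the large action $\sim\sqrt{J/E_c}$, and the noninteger parts of $\bar N_i$ enter only through their amplitudes. The ground state is superfluid.

If $r_c>(1+\delta)r_0$, the bonds with $J>\tilde g^{c}E_c$ form finite clusters. An isolated cluster of $k$ lakes has a definite particle number. Its addition and removal energies are spread smoothly over an interval $\sim E_c/k$. Tunneling therefore mixes charge states strongly only in a fraction $\lesssim\tilde g^{c}$ of the clusters. These do not percolate, and their coupling through the other clusters decays exponentially with distance. This is the strong coupling limit of the Bose glass \cite{Fisher}.

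The condition $r_c\simeq r_0$ gives $B\epsilon_\ast/ng\simeq4\ln^2(T_d/ng)$, which is $\epsilon_\ast\simeq\epsilon_c$.

\end{document}
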